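\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title[Bers' constant and bounded $\mathbb{RP}^2$ structures]
{Bers' constant and the volume of bounded moduli spaces of convex $\mathbb{RP}^2$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that the moduli space of unmarked $t$-bounded positive convex $\mathbb{RP}^2$ structures on $S_{g,m}$ with boundary simple root lengths $\bL$ has Goldman symplectic volume at most polynomial in $(t,\bL)$. We prove this without McShane identities or volume recursion. Bounded triple ratios give a pants decomposition of length at most linear in $(t,\bL)$, and the volume is then read off from Darboux coordinates. The argument needs only two of the four defining bounds and gives degree $16g-16+6m$. We also show that, with all four bounds imposed, the volume is zero unless the surface is a pair of pants.
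\end{abstract}

\maketitle

\section{Introduction}
In \cite{Mir07}, Mirzakhani computed the Weil--Petersson volumes of the moduli spaces of bordered hyperbolic surfaces by integrating a McShane identity. For convex $\mathbb{RP}^2$ structures the corresponding Goldman symplectic volume is infinite \cite{LM09,CJ23}. Sun \cite{Sun20} therefore introduced the subset $\mathcal{H}^t(S_{g,m})(\bL)$ of the moduli space on which four families of invariants are bounded by $t$ (Definition \ref{def:bounded}). His main result \cite[Theorem 5.5]{Sun20} bounds its volume by a positive polynomial of $(t,\bL)$. In this paper we give an elementary proof. Let $|\bL|$ be the sum of the entries of $\bL$.

\begin{thm}[Main Theorem \ref{thm:main}]\label{thm:intro}
Let $2g-2+m>0$ and $m>0$. There is a constant $C=C(g,m)$ such that, for all $t>0$ and $\bL\in\mathbb{R}_{>0}^{2m}$, the Goldman symplectic volume of $\mathcal{H}^t(S_{g,m})(\bL)$ is at most
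\[C\,(1+t+|\bL|)^{16g-16+6m}.\]
\end{thm}

The proof in \cite{Sun20} runs Mirzakhani's recursion with the generalized McShane identity of Huang--Sun \cite{HS19}, estimates each term by polylogarithms, and reaches degree $28g-28+14m$. We return to the older reason why Weil--Petersson volumes are finite, which has two ingredients:
\begin{enumerate}
\item Darboux coordinates adapted to a pants decomposition, which we take from Sun--Wienhard--Zhang \cite{SWZ17,SZ17}, as \cite{Sun20} does;
\item a short pants decomposition, as in Bers' theorem \cite{Ber85}.
\end{enumerate}
We prove the second from scratch.

\begin{thm}[Theorem \ref{thm:bers}]
If the triple ratios of all ideal triangulations lie in $[e^{-t},e^t]$, there is a pants decomposition whose curves have Hilbert length at most $C(g,m)(1+t+|\bL|)$.
\end{thm}

Bounded triple ratios give a Ptolemy relation up to bounded error. In a triangulation of nearly least length, this relation forces the nearly longest edges to contain a dual cycle, and that cycle is a short curve. Our edge lengths imitate Penner's lambda lengths and their tropical version \cite{Pen87,Pen11}. The idea of following the heaviest edges of a triangulation that no flip improves appears, for intersection numbers with a curve, in Bell \cite{Bel16}. The link between bounded projective invariants and Gromov hyperbolicity goes back to Benoist \cite{Ben03}.

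For subsets of bounded area, a Bers constant is given in \cite[Proposition 6.1]{Sun20}, where it is used for a compactness theorem. Cao \cite{Cao26} computed the volumes of the Blaschke area sublevel sets for closed surfaces. He also reports polynomial bounds for the Hilbert area sublevel sets, due to Li--Liu--Su--Sun, which we know only from his account. We make no use of area.

Our proof ignores two of the four bounds that define $\mathcal{H}^t(S_{g,m})(\bL)$, and this matters. The bound on edge invariants is so restrictive that $\mathcal{H}^t(S_{g,m})(\bL)$ has volume zero for $(g,m)\neq(0,3)$ (Proposition \ref{prop:null}). That is a second, independent and still shorter proof of Theorem \ref{thm:intro}. The first proof applies also to subsets that do exhaust the moduli space (Proposition \ref{prop:exhaust}).

\section{Convex $\mathbb{RP}^2$ structures and bounded moduli spaces}
Throughout, $K:=1+t+|\bL|$. Unless stated otherwise, the constants in $O(\cdot)$ depend only on $(g,m)$.

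\subsection{Projective invariants}
Give $S=S_{g,m}$ an auxiliary hyperbolic metric with geodesic boundary, and let $\Gamma=\pi_1(S)$. An {\em ideal triangulation} is a maximal geodesic lamination with finitely many leaves. Let $\Pos_3(S)(\bL)$ be the space of conjugacy classes of positive representations \cite{FG06} $\rho:\Gamma\to\operatorname{PGL}(3,\mathbb{R})=\operatorname{SL}(3,\mathbb{R})$ with boundary simple root lengths $\bL\in\mathbb{R}^{2m}_{>0}$. We write $\gamma$ for $\rho(\gamma)$. Each $\gamma\neq1$ has eigenvalues $\lambda_1>\lambda_2>\lambda_3>0$, simple root lengths $\ell_i=\log(\lambda_i/\lambda_{i+1})$, and Hilbert length $\ell=\ell_1+\ell_2$. Its attracting and repelling points in $\partial_\infty\Gamma$ are $\gamma^+$ and $\gamma^-$.

The representation $\rho$ extends to a Hitchin representation of the double of $S$ \cite[Section 9]{LM09}. Hence it preserves a strictly convex domain $\Omega$ with $C^1$ boundary \cite{G90,CG93}, and $\partial_\infty\Gamma$ embeds equivariantly in $\partial\Omega$, respecting the cyclic order. Fix a convex cone over $\Omega$. Represent $x\in\partial_\infty\Gamma$ by a vector $v_x$ on the boundary of the cone, and the tangent line at $x$ by a linear form $\phi_x$ positive on the cone. Both are defined up to positive scalars. The number
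\[k(x,y):=\phi_x(v_y)\]
is zero for $x=y$ and positive otherwise.

\begin{defn}[Triple ratios and edge invariants]
The triple ratio is
\[T(x,y,z):=\frac{k(x,y)\,k(y,z)\,k(z,x)}{k(y,x)\,k(z,y)\,k(x,z)}.\]
The edge $(x,y)$ between the anticlockwise triangles $(x,y,z)$ and $(x,u,y)$ has invariants
\[\sigma_1:=\log\left|\frac{k(x,z)\det(v_x,v_y,v_u)}{k(x,u)\det(v_x,v_y,v_z)}\right|,\qquad
\sigma_2:=\log\left|\frac{k(y,u)\det(v_x,v_y,v_z)}{k(y,z)\det(v_x,v_y,v_u)}\right|.\]
\end{defn}

Let $P\subset S$ be a pair of pants lying to the right of its boundary curves $\alpha,\beta,\eta$, with $\alpha\eta\beta=1$. The edges $\mathbf{A}=(\beta^-,\eta^-)$, $\mathbf{B}=(\eta^-,\alpha^-)$, $\mathbf{C}=(\alpha^-,\beta^-)$ cut $P$ into two ideal triangles, with logarithmic triple ratios $\tau,\tau'$. These and the six edge invariants are the {\em invariants of $P$}. By Bonahon--Dreyer \cite[Proposition 13]{BD14},
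\begin{equation}\label{eq:BD}
\ell_1(\alpha)=\sigma_1(\mathbf{C})+\sigma_2(\mathbf{B}),\qquad
\ell_2(\alpha)=\sigma_2(\mathbf{C})+\sigma_1(\mathbf{B})+\tau+\tau',
\end{equation}
and cyclically for $\beta$ and $\eta$.

\subsection{Goldman symplectic volume form}
We use the following result in the form for bordered surfaces that is quoted in \cite[Theorem 4.3]{Sun20}.

\begin{thm}[Generalized Wolpert formula \cite{SWZ17,SZ17}]\label{thm:darboux}
For a pants decomposition $\{\delta_j\}$ of $S$, there are global coordinates on $\Pos_3(S)(\bL)$ in which the Goldman symplectic volume is Lebesgue measure. They consist of:
\begin{enumerate}
\item for each pair of pants $P$, two fixed linear combinations $X_P,Y_P$ of the invariants of $P$ and the simple root lengths of the $\delta_j$;
\item for each $\delta_j$, the lengths $\ell_1(\delta_j),\ell_2(\delta_j)$ and two twists $\theta_1(\delta_j),\theta_2(\delta_j)$.
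\end{enumerate}
Regluing along $\delta_j$ by $\diag(h_1,h_2,h_3)$, written in an eigenbasis of $\delta_j$, adds $\log(h_i/h_{i+1})$ to $\theta_i(\delta_j)$ and fixes the other coordinates.
\end{thm}

Thus a Dehn twist along $\delta_j$ adds $\ell(\delta_j)$ to $\theta_1+\theta_2$. {\em Bulging by $s$}, that is, regluing by $\diag(1,e^s,1)$, fixes $\theta_1+\theta_2$ and adds $2s$ to $\theta_2-\theta_1$.

\subsection{Bounded moduli spaces}
\begin{defn}[{Bounded subsets \cite[Definition 3.12]{Sun20}}]\label{def:bounded}
The subset $\Pos_3^t(S)(\bL)$ consists of the $\rho$ for which the following are at most $t$:
\begin{enumerate}
\item $mT(\rho)$, the supremum of $|\log T|$ over the triangles of all ideal triangulations;
\item $mD(\rho)$, the supremum of $|\sigma_1-\sigma_2|$ over the edges, in all ideal triangulations, whose quadrilateral is embedded in a pair of pants;
\item $mL(\rho)$, the supremum of $\ell_2/\ell_1$ over the non-peripheral curves;
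\item $mB(\rho)$, the supremum of the bulging parameters along non-peripheral simple curves.
\end{enumerate}
Its quotient by the mapping class group $\Mod(S)$ is $\mathcal{H}^t(S)(\bL)$.
\end{defn}

We use (4) exactly as it is used in \cite[Section 5]{Sun20}, namely as the bound $|(\theta_2-\theta_1)(\delta_j)|\le t$ in the coordinates above. The second proof does not use (4) at all. The first proof needs only the following properties of $\Pos_3^t(S)(\bL)$, which are immediate from (1) and (4).

\begin{defn}[Controlled subsets]
A measurable $\Mod(S)$-invariant subset $\mathcal{U}\subset\Pos_3(S)(\bL)$ is {\em $t$-controlled} if
\begin{enumerate}
\item[(T)] $mT(\rho)\le t$ for all $\rho\in\mathcal{U}$;
\item[(B)] whenever two points of $\mathcal{U}$ differ by bulging by $s_j$ along the curves $\delta_j$ of a pants decomposition, $|s_j|\le 2t+\ell(\delta_j)$ for all $j$.
\end{enumerate}
\end{defn}

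\section{Bers' constant}
\subsection{Two estimates on flags}
Put $d(x,y):=\log\big(k(x,y)\,k(y,x)\big)$. For points $x_i$ we abbreviate $d(x_i,x_j)$ to $d_{ij}$, and similarly for other functions.

\begin{lem}[Coarse Ptolemy relation]\label{lem:ptolemy}
Let $x_1,x_2,x_3,x_4$ be cyclically ordered, and suppose that any three of them have $|\log T|\le t$. Then
\begin{enumerate}
\item $d_{13}+d_{24}=\max(d_{12}+d_{34},\,d_{14}+d_{23})+O(1+t)$;
\item the diagonal $(x_1,x_3)$ has $|\sigma_1|+|\sigma_2|\le|\sigma_1+\sigma_2|+O(1+t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Neither statement depends on the scaling of the $v_i$ and $\phi_i$. Since the diagonals cross, we can scale the vectors so that $v_1+v_3=v_2+v_4$. Applying the four forms gives
\[k_{13}=k_{12}+k_{14},\quad k_{31}=k_{32}+k_{34},\quad k_{24}=k_{21}+k_{23},\quad k_{42}=k_{41}+k_{43}.\]
Scale the forms so that $k_{j1}=k_{1j}$. Then $k_{ij}/k_{ji}=T(x_1,x_i,x_j)$ for distinct $i,j\ne1$. Writing $\approx$ for equality up to $O(1+t)$, we get $d_{ij}\approx2\log k_{ij}$ for all $i\neq j$, and so
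\begin{align*}
d_{13}&\approx\max(d_{12},d_{14})\approx\max(d_{23},d_{34}),\\
d_{24}&\approx\max(d_{12},d_{23})\approx\max(d_{14},d_{34}).
\end{align*}
Let $M$ be the largest value of $d$ on the four sides. Both diagonals have $d\approx M$, and so does one of any two adjacent sides. Hence two opposite sides have $d\approx M$, which proves (1). Up to a common sign, $\sigma_1=\log(k_{12}/k_{14})$ and $\sigma_2=\log(k_{34}/k_{32})$. So both are at least $-O(1+t)$, or both are at most $O(1+t)$. This proves (2).
\end{proof}

Now let $\gamma\neq1$, and let $x,y$ lie on opposite sides of its axis. Multiply $\rho(\gamma)$ by a positive scalar so that, in an eigenbasis,
\[\gamma=\diag(\lambda,\mu,\lambda^{-1}),\qquad\lambda=e^{\ell(\gamma)/2}.\]
Take $v_{\gamma^+},v_{\gamma^-}$ as the first and third basis vectors. Then $\phi_{\gamma^-},\phi_{\gamma^+}$ are positive multiples of the first and third coordinates. So $v_x,v_y,\phi_x,\phi_y$ have positive first and third entries, and the middle entries of $v_x,v_y$ have opposite signs. Since $\phi_x(v_x)=\phi_y(v_y)=0$, after rescaling we have
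\begin{equation}\label{eq:normal}
\begin{aligned}
v_x&=(1,1,1),&\phi_x&=(a,-1,1-a),\\
v_y&=(p,-1,q),&\phi_y&=\big(b/p,\,1,\,(1-b)/q\big),
\end{aligned}
\end{equation}
with $p,q>0$ and $0<a,b<1$. Put $F_n:=\phi_x(\gamma^nv_y)$ and $G_n:=\phi_y(\gamma^{-n}v_x)$. The ratio $F_nG_n/(F_0G_0)$ is independent of all these scalings.

\begin{lem}[Length estimate]\label{lem:length}
Suppose that $|\log T(z,y,\gamma y)|\le t$ for $z=x,\gamma x,\gamma^+$, and that $F_nG_n\le e^DF_0G_0$ for $n=\pm1$, where $D\ge0$. Then $\ell(\gamma)\le 3D+6t+6$.
\end{lem}

\begin{proof}
With $v_{\gamma y}=\gamma v_y$ and $\phi_{\gamma y}=\phi_y\gamma^{-1}$, the three triple ratios are
\[\kappa\,\frac{F_0G_1}{F_1G_0},\qquad\kappa\,\frac{F_{-1}G_0}{F_0G_{-1}},\qquad\kappa:=\frac{k(y,\gamma y)}{k(\gamma y,y)}.\]
So for $n=\pm1$ the numbers $F_n/F_0$ and $G_n/G_0$ agree within a factor $e^{2t}$, and each is at most $R:=e^{t+D/2}$. We claim that $\lambda\le18R^3$, which gives the lemma. We may assume $\lambda\ge4R$. By \eqref{eq:normal},
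\[F_n=ap\,\lambda^n+\mu^n+(1-a)q\,\lambda^{-n},\qquad
G_n=\frac bp\,\lambda^{-n}+\mu^{-n}+\frac{1-b}q\,\lambda^{n}.\]
Thus $ap$ and $(1-a)q$ are at most $RF_0/\lambda\le F_0/4$, so $F_0\le2$. Hence they are at most $2R/\lambda$, and $\mu^{\pm1}\le2R$. In the same way $b/p$ and $(1-b)/q$ are at most $2R/\lambda$. Multiplying,
\[\min(a,1-a)\le ab+(1-a)(1-b)\le 8R^2/\lambda^2.\]
On the other hand, $\phi_x(\gamma^{\pm1}v_x)>0$ gives $\mu<a\lambda+\lambda^{-1}$ and $\mu^{-1}<(1-a)\lambda+\lambda^{-1}$. Therefore
\[\frac1{2R}\le\min(\mu,\mu^{-1})<\lambda\min(a,1-a)+\frac1\lambda\le\frac{9R^2}\lambda.\qedhere\]
\end{proof}

\subsection{Short curves}
\begin{prop}\label{prop:short}
If $S\ne S_{0,3}$ and $mT(\rho)\le t$, some non-peripheral simple closed curve $\gamma$ has $\ell(\gamma)=O(K)$.
\end{prop}

\begin{proof}
Let $V$ be the set of attracting points of the conjugates of the $m$ oriented boundary curves. In this proof a {\em triangulation} is an ideal triangulation whose lift has all its vertices in $V$. These are the usual triangulations of a surface with $m$ punctures, self-folded triangles included. A {\em polygon} is an ideal polygon in the universal cover tiled by lifts of distinct triangles of one triangulation. It has at most $4g-4+2m$ triangles. Retriangulating it produces another triangulation of $S$, so any three of its vertices have $|\log T|\le t$.

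\smallskip
\textbf{Step 1: lengths of edges.}
We have $d(x,y)=\log\tr(N_xN_y)$, where $N_x=v_x\otimes\phi_x$. We cannot choose $N_x$ equivariantly, because $\alpha N_x\alpha^{-1}=e^{\ell(\alpha)}N_x$ for $x=\alpha^+$. So we let the choice depend on the other endpoint. For each of the $m$ boundary curves $\alpha$, put $x=\alpha^+$, fix $N_x$, and fix an interval $I=[y_0,\alpha y_0)$ whose translates $\alpha^jI$ partition $V\setminus\{x\}$. Define
\[N(hx|hy):=hN_xh^{-1}\qquad(h\in\Gamma,\ y\in I).\]
This defines $N(x|y)$, a positive multiple of $v_x\otimes\phi_x$, for all distinct $x,y\in V$. The function
\[w(x,y):=\log\tr\big(N(x|y)N(y|x)\big)\]
is symmetric and $\Gamma$-invariant.

If $(\alpha^+,y,z)$ is a triangle of a triangulation, the edges $(\alpha^+,\alpha^{\pm1}y)$ do not cross it, so $y$ and $z$ lie in equal or consecutive translates of $I$. In a polygon, the two neighbours of a vertex $x$ are joined by a fan of triangles at $x$, and the remaining vertices lie between them. Hence
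\begin{equation}\label{eq:N}
N(x|y)=e^{O(K)}N(x|z)\quad\text{for distinct vertices $x,y,z$ of a polygon.}
\end{equation}
So $w=d+O(K)$ on the vertices of a polygon, for a suitable scaling. By Lemma \ref{lem:ptolemy}, any four cyclically ordered vertices of a polygon satisfy
\begin{equation}\label{eq:P}
w_{13}+w_{24}=\max(w_{12}+w_{34},\,w_{14}+w_{23})+O(K).
\end{equation}

\smallskip
\textbf{Step 2: a nearly shortest triangulation.}
Call $w(x,y)+w(x,z)-w(y,z)$ the {\em corner} of the triangle $(x,y,z)$ at $x$. Multiplying one of the $m$ chosen $N_x$ by $e^c$ adds $2c$ to the corners at that puncture and changes no other corner. So each triangulation $\mathcal{T}$ has a unique normalization in which the least corner at every puncture is $0$. Its edges then have $w\ge0$, since $2w(x,y)$ is a sum of two corners. Let $W(\mathcal{T})\geq 0$ be the sum of $w$ over the edges. Choose $\mathcal{T}$ with $W(\mathcal{T})\le\inf W+1$, and keep its normalization from now on.

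Let $e=(x_1,x_3)$ be an edge between two distinct triangles of $\mathcal{T}$. Flip it to $e'=(x_2,x_4)$, obtaining $\mathcal{T}'$. By \eqref{eq:P},
\begin{align*}
w_{12}+w_{24}-w_{14}&\ge w_{12}+w_{23}-w_{13}-O(K),\\
w_{12}+w_{14}-w_{24}&\ge\min(w_{13}+w_{14}-w_{34},\,w_{12}+w_{13}-w_{23})-O(K).
\end{align*}
Up to symmetry the left sides are all the new corners, and the right sides involve only old ones. So every corner of $\mathcal{T}'$ is at least $-O(K)$, and normalizing for $\mathcal{T}'$ increases each length by at most $O(K)$. Thus $W(\mathcal{T}')\le W(\mathcal{T})-w(e)+w(e')+O(K)$. By the choice of $\mathcal{T}$ we get $w(e)\le w(e')+O(K)$, and \eqref{eq:P} gives
\begin{equation}\label{eq:min}
2w(e)\le\max(w_{12}+w_{34},\,w_{14}+w_{23})+O(K).
\end{equation}

\smallskip
\textbf{Step 3: a cycle of long edges.}
Let $M$ be the largest length of an edge. By \eqref{eq:min}, each of the two triangles at $e$ has another side $f$ with
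\[M-w(f)\le2\big(M-w(e)\big)+O(K).\]
Cross a longest edge, leave the next triangle through such a side $f$, and continue until a triangle is visited for the second time. Every edge crossed before the last one separates distinct triangles, so \eqref{eq:min} applies to it. The walk stops within $4g-4+2m$ steps. It therefore contains an embedded cycle $\gamma$ of the dual graph such that
\begin{equation}\label{eq:cycle}
w\le M\text{ on all edges},\qquad w\ge M-O(K)\text{ on the edges crossed by }\gamma.
\end{equation}

We can arrange that $\gamma$ is non-peripheral. Indeed, suppose that it goes around a puncture. Then it crosses every edge ending there. One corner there is $0$, so $2M-O(K)\le M$, and all edges have $w=O(K)$. Since $S\ne S_{0,3}$, some triangulation has two triangles forming an annulus around a non-peripheral curve. The flip graph is connected \cite{Hat91} and has finitely many vertices modulo $\Mod(S)$, so we reach such a triangulation from $\mathcal{T}$ in $O(1)$ flips. By \eqref{eq:P} its edges still have $|w|=O(K)$. Replace $\mathcal{T}$ by it, $M$ by its largest length, and $\gamma$ by the core of the annulus. Then \eqref{eq:cycle} holds again.

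\smallskip
\textbf{Step 4: the cycle is short.}
Lift the cycle to a polygon $\Pi$, a strip of triangles running from an edge $(x,y)$ to $(\gamma x,\gamma y)$. The points $x,y$ lie on opposite sides of the axis of $\gamma$. We claim that $w\le M+O(K)$ on all pairs of vertices of $\Pi$. Build $\Pi$ one triangle at a time. When a vertex $u$ is added across an edge $(r,s)$, relation \eqref{eq:P} gives, for every earlier vertex $z\neq r,s$,
\[w(z,u)+w(r,s)\le\max\big(w(z,r)+w(u,s),\,w(z,s)+w(u,r)\big)+O(K).\]
By \eqref{eq:cycle}, $w(z,u)\le\max(w(z,r),w(z,s))+O(K)$, and the claim follows by induction.

In particular $w(x,\gamma y)$ and $w(\gamma x,y)$ are at most $w(x,y)+O(K)$. By \eqref{eq:N}, in computing them we may use the matrices $N(x|y)$, $N(y|x)$ at $x,y$, and their conjugates by $\gamma$ at $\gamma x,\gamma y$, with an error $O(K)$. The two inequalities then read
\[F_1G_1\le e^{O(K)}F_0G_0,\qquad F_{-1}G_{-1}\le e^{O(K)}F_0G_0.\]
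The triples $(x,y,\gamma y)$ and $(\gamma x,y,\gamma y)$ consist of vertices of $\Pi$. The quadrilateral $(x,y,\gamma y,\gamma x)$ closes up to an annulus around $\gamma$. Cutting the half of this annulus on the side of $y$ along the leaf $(y,\gamma^+)$ leaves the triangle $(\gamma^+,y,\gamma y)$, which therefore belongs to an ideal triangulation with $\gamma$ as a closed leaf. So all three triples have $|\log T|\le t$, and Lemma \ref{lem:length} gives $\ell(\gamma)=O(K)$.
\end{proof}

\begin{thm}[Bers' constant]\label{thm:bers}
If $\rho\in\Pos_3(S)(\bL)$ and $mT(\rho)\le t$, there is a pants decomposition $\{\delta_j\}$ of $S$ with $\ell(\delta_j)=O(K)$ for all $j$.
\end{thm}

\begin{proof}
Unless $S$ is a pair of pants, cut it along the curve of Proposition \ref{prop:short}. On each piece $\rho$ restricts to a positive representation with the same flags and with total boundary length $O(K)$. It has $mT\le t$, because ideal triangulations of the piece extend to $S$. Repeat. The process ends after $3g-3+m$ cuts.
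\end{proof}

\section{Goldman symplectic volume of the bounded moduli spaces}
\begin{thm}[Main theorem]\label{thm:main}
Let $2g-2+m>0$, $m>0$ and $\bL\in\mathbb{R}_{>0}^{2m}$. If $\mathcal{U}$ is $t$-controlled, the Goldman symplectic volume of $\mathcal{U}/\Mod(S)$ is $O(K^{16g-16+6m})$. In particular this bound holds for $\mathcal{H}^t(S)(\bL)$.
\end{thm}

\begin{proof}
Choose one pants decomposition in each of the finitely many $\Mod(S)$-orbits. By Theorem \ref{thm:bers} and Dehn twisting, every orbit in $\mathcal{U}$ contains a point which satisfies, for one of these decompositions,
\begin{equation}\label{eq:box}
0\le(\theta_1+\theta_2)(\delta_j)\le\ell(\delta_j)\le CK\quad\text{for all }j,
\end{equation}
where $C=C(g,m)$. It suffices to bound the Lebesgue measure of the part of $\mathcal{U}$ where \eqref{eq:box} holds.

Let $P$ be one of the pairs of pants. By (T), $|\tau|,|\tau'|\le t$. Solving \eqref{eq:BD} gives
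\[2(\sigma_1+\sigma_2)(\mathbf{A})=\ell(\beta)+\ell(\eta)-\ell(\alpha)-\tau-\tau'=O(K),\]
and likewise for $\mathbf{B}$ and $\mathbf{C}$. Flipping one of these edges gives another ideal triangulation, so Lemma \ref{lem:ptolemy}(2) applies to it. Hence all invariants of $P$ are $O(K)$, and so are $X_P$ and $Y_P$.

Thus each of $X_P$, $Y_P$, $\ell_1(\delta_j)$, $\ell_2(\delta_j)$, $(\theta_1+\theta_2)(\delta_j)$ ranges in an interval of length $O(K)$. When these are fixed, (B) confines the remaining coordinates $(\theta_2-\theta_1)(\delta_j)$ to a cube of side $O(K)$. There are $2(2g-2+m)+4(3g-3+m)=16g-16+6m$ coordinates in all, and Fubini's theorem finishes the proof.
\end{proof}

\section{Geometry of the bounded subsets}
The proof of the main theorem is complete. We now explain why we avoided the bound on $mD$. In \cite{Sun20} it is applied to the edges $\mathbf{A},\mathbf{B},\mathbf{C}$ of every pair of pants, however long. The next proposition shows that the sets $\mathcal{H}^t(S)(\bL)$ then fail to exhaust the moduli space, contrary to what is stated there. See Wolpert \cite{Wol20} for a related caveat on bounding $\sigma_1-\sigma_2$ by area.

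\begin{prop}\label{prop:null}
If $S\ne S_{0,3}$, the set where $mT$ and $mD$ are finite has measure zero. Hence $\mathcal{H}^t(S)(\bL)$ has volume zero.
\end{prop}

\begin{proof}
We find a non-peripheral simple curve $\gamma$ with $\ell_1(\gamma)=\ell_2(\gamma)$ on this set. That equation defines a hyperplane in the coordinates of Theorem \ref{thm:darboux}. Below, $\rho$ is fixed, matrices have determinant $1$, and $O(1)$ means bounded as $n\to+\infty$.

\textbf{Case $g\ge1$.} By \eqref{eq:BD}, $|\ell_1-\ell_2|\le2\,mD+2\,mT$ on all simple closed curves. Let $\gamma,\delta$ be standard generators of a handle, so that each $\gamma^n\delta$ is simple. In an eigenbasis of $\gamma$, the entries $\delta_{11}$ and $(\delta^{-1})_{33}$ are nonzero, because $\delta\gamma^+\ne\gamma^-$. The traces of $\gamma^n\delta$ and its inverse therefore give $\log\lambda_i(\gamma^n\delta)=n\log\lambda_i(\gamma)+O(1)$ for $i=1,3$. Since $\ell_1-\ell_2=3\log(\lambda_1\lambda_3)$,
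\[(\ell_1-\ell_2)(\gamma^n\delta)=n\,(\ell_1-\ell_2)(\gamma)+O(1).\]
The left side is bounded, so $\ell_1(\gamma)=\ell_2(\gamma)$.

\textbf{Case $g=0$, $m\ge4$.} Take any non-peripheral simple $\gamma$, and an arc crossing it once that joins boundary curves $\alpha$ and $\beta$. Twisting the arc $n$ times along $\gamma$ gives a pair of pants generated by $\alpha$ and $\beta_n=\gamma^n\beta\gamma^{-n}$. Its edge $\mathbf{C}$ is $(x,\gamma^ny)$, where $x=\alpha^-$ and $y=\beta^-$, and the two opposite vertices are $z_n=(\alpha\beta_n)^+$ and $u_n=(\beta_n\alpha)^+$. By definition,
\[|\sigma_1-\sigma_2|(\mathbf{C})=\left|\log\frac{Q_n(z_n)}{Q_n(u_n)}\right|,\qquad
Q_n(z):=\frac{\phi_x(v_z)\,\phi_y(\gamma^{-n}v_z)}{\det(v_x,\gamma^nv_y,v_z)^2}.\]
The maps $\beta_n$ converge to $\gamma^+$ locally uniformly away from $\gamma^+$, so $z_n\to\alpha\gamma^+$. Also $\lambda_1^{-n}\gamma^nv_y$ and $\lambda_3^n\phi_y\gamma^{-n}$ converge to positive multiples of $v_{\gamma^+}$ and $\phi_{\gamma^+}$, where $\lambda_i=\lambda_i(\gamma)$. As $x,\gamma^+,\alpha\gamma^+$ are distinct,
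\[\log Q_n(z_n)=-n\log(\lambda_1^2\lambda_3)+O(1)=-n\ell_1(\gamma)+O(1).\]
Symmetrically $\gamma^{-n}u_n\to\beta\gamma^-$, and translating by $\gamma^{-n}$ gives $\log Q_n(u_n)=-n\ell_2(\gamma)+O(1)$. So $mD<\infty$ forces $\ell_1(\gamma)=\ell_2(\gamma)$.
\end{proof}

For $S=S_{0,3}$, the bounds on $mT$ and $mD$ together with \eqref{eq:BD} give $X_P,Y_P=O(K)$ at once. So Proposition \ref{prop:null} reproves Theorem \ref{thm:intro} using only these two bounds. Theorem \ref{thm:main} says more, because controlled subsets can be large.

\begin{prop}\label{prop:exhaust}
Let $\mathcal{U}^t$ be the set of $\rho\in\Pos_3(S)(\bL)$ with $|\log T|\le t$ on all triples of distinct points of $\partial_\infty\Gamma$. These sets exhaust $\Pos_3(S)(\bL)$, and $\mathcal{U}^t$ is $2t$-controlled. Hence $\mathcal{U}^t/\Mod(S)$ has volume $O(K^{16g-16+6m})$.
\end{prop}

\begin{proof}
The group of the doubled surface acts cocompactly on the distinct triples of $\partial\Omega$, so each $\rho$ has bounded $\log T$, as observed in \cite{HS19}. The set $\mathcal{U}^t$ is closed, invariant, and satisfies (T).

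For (B), let $\gamma=\delta_j$. Take $x,y\neq\gamma^\pm$ in the limit sets of the two lifted pairs of pants adjacent to its axis, and use \eqref{eq:normal}. Replacing $y$ by some $\gamma^ny$, we may assume $|\log(p/q)|\le\ell(\gamma)/2$. Put $A=ap+(1-a)q$ and $B=b/p+(1-b)/q$, so that $AB\le\max(p/q,q/p)\le e^{\ell(\gamma)/2}$. Up to conjugation, the bulging fixes the flags at $x$ and $\gamma^+$ and moves the flag at $y$ by $\diag(1,e^s,1)$, where $s=\pm s_j$. Hence
\[\log T(x,y,\gamma^+)=\log(A+e^s)-\log(B+e^{-s})+\text{const}.\]
This is increasing in $s$, with derivative at least $1/2$ except where $-\log B<s<\log A$, a range of length at most $\ell(\gamma)/2$. Between two points of $\mathcal{U}^t$ it changes by at most $2t$. So $|s_j|\le4t+\ell(\gamma)/2$.
\end{proof}

\end{document}
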